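\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{Real Polynomials in Three Variables with an Asymptotically Maximal Number of Local Extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By B\'ezout's theorem and the Morse inequalities, a real polynomial of degree $d$ in three variables has at most $d^3/2+O(d^2)$ strict local extrema. We prove that this bound is attained. The polynomials that we construct have $7d^3/16-O(d^2)$ local minima, which for large $d$ exceeds the number of connected components of any smooth real surface of degree $d$. As a consequence, the maximal number of locally best symmetric rank-one approximations of a real symmetric $4\times\dots\times4$ tensor of order $d$ is also $d^3/2+O(d^2)$. The construction iterates the doubling of surfaces. Each step uses two explicit Viro polynomials in two variables, for which we control the quadrants containing the critical points.
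\end{abstract}

\section{Introduction}

The critical points of a real polynomial govern the topology of its level sets, and its local extrema are the places where descent methods get trapped. Counting them is therefore a basic problem, both around Hilbert's sixteenth problem and in optimization. A polynomial of degree $d$ in $n$ variables has at most $(d-1)^n$ non-degenerate critical points, and for $n\ge2$ the Morse inequalities limit the number of extrema to about half of this bound. For $n=2$, a product of $d$ generic affine functions already has $d^2/2-O(d)$ extrema. For $n=3$, the same construction gives only about $d^3/6$ extrema, and a sum of three Chebyshev polynomials gives about $d^3/4$.

Viro's method \cite{Vir} produces polynomials which look like prescribed simpler polynomials at several different scales. Shustin \cite{Sh} adapted it to the count of critical points of given index, and Itenberg and Shustin \cite{IS} used it to study the numbers of extrema and saddles in three variables. Let $E(d)$ be the maximal number of strict local extrema of a polynomial of degree at most $d$ on $\R^3$. The goal of this paper is to determine the asymptotic behaviour of $E(d)$.

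\smallskip

{\bf Main results.} We show that the B\'ezout and Morse bounds are asymptotically the only restrictions on the number of extrema.

\begin{theorem}\label{thm:main}
We have $E(d)=\frac12d^3+O(d^2)$. More precisely, for every $d$ there is a real polynomial of degree at most $d$ in three variables with at least $\frac7{16}d^3-O(d^2)$ non-degenerate local minima of negative value and at least $\frac1{16}d^3-O(d^2)$ non-degenerate local maxima of positive value.
\end{theorem}

The proof passes from a polynomial $f$ of degree about $m$ to a polynomial $f^2-\varepsilon g$ of degree about $2m$. Along with the extrema of $f$, we keep track of its \emph{peaks}, which are the local maxima of $|z|$ on the surface $\{f=0\}$. We show that both numbers can be kept close to half of the B\'ezout number. Since no loss of order $m^3$ is affordable, all the auxiliary polynomials must be asymptotically optimal, and their critical points must come with the correct signs. We also deduce the analogue of Theorem \ref{thm:main} for quaternary forms on the sphere (Corollary \ref{cor:sphere}). The problem of counting local minima alone is not settled here: its leading constant lies between $7/16$ and $1/2$.

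\smallskip

{\bf Related works.} Critical points in two variables were studied in \cite{DKMRW}, and Shustin \cite{Sh} realized almost all admissible numbers of minima, saddles and maxima in that case. In three variables, Itenberg and Shustin \cite{IS} bounded the numbers of extrema and saddles of polynomials obtained by combinatorial patchworking, and constructed polynomials with $31d^3/36+O(d^2)$ saddles. Their methods were recently developed further by Demory \cite{Dem}.

The best previous lower bound on $E(d)$ that we are aware of comes from real surfaces, since each bounded component of $\{f\neq0\}$ contains an extremum of $f$. The constructions of Bihan \cite{B1,B2} and Brugall\'e \cite{Bru} give $E(d)\ge(3/8-o(1))d^3$ in this way. This approach cannot reach $1/2$: by the Smith--Thom and Comessatti inequalities, a smooth real surface of degree $d$ has at most $5d^3/12+O(d^2)$ components.

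We take from \cite{B1,B2} the idea of iterating the doubling $f^2-\varepsilon g$, as well as the decomposition of the pair $(f,g)$ into three scales. The description of the critical point attached to a triangle goes back to \cite{Sh,IS}. The new ingredients are the induction on peaks, the triangulation of Section \ref{sec:positive}, and the periodic sequence of exponents of Section \ref{sec:honeycomb}, which doubles the contribution of the intermediate scale.

\smallskip

{\bf Organization of the paper.} Section \ref{sec:peaks} introduces the points that we count and the version of Viro's method that we need. Sections \ref{sec:positive} and \ref{sec:honeycomb} construct the two building blocks. Section \ref{sec:doubling} assembles them into the inductive step. In Section \ref{sec:many} we prove Theorem \ref{thm:main} and its consequence for forms on the sphere.

\section{Peaks, summits and pointed triangles}\label{sec:peaks}

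All polynomials in this paper have real coefficients. For $w\in(\R^*)^n$ and $v\in\Z^n$, we write $w^v=w_1^{v_1}\cdots w_n^{v_n}$. When $n=3$, the variables are called $x,y,z$.

\begin{definition}\label{def:types}
Let $f$ be a Laurent polynomial in $n$ variables, $b\in\Z^n$ and $p\in(\R^*)^n$.
\begin{enumerate}
\item The point $p$ is a \emph{positive maximum} of $f$ if it is a non-degenerate local maximum and $f(p)>0$. \emph{Negative minima} are defined likewise.
\item The point $p$ is a \emph{$b$-peak} of $f$ if $f(p)=0$, $df(p)\ne0$, and the restriction of $\log|w^b|$ to $\{f=0\}$ has a non-degenerate local maximum at $p$. The $b$-peak is \emph{convex} if $d\log|w^b|$ is a negative multiple of $df$ at $p$.
\end{enumerate}
Now let $n=3$, and let $g$ be a second Laurent polynomial. A \emph{peak} is a $(0,0,1)$-peak.
\begin{enumerate}\setcounter{enumi}{2}
\item The point $p$ is a \emph{summit} of $(f,g)$ if $f(p)=0$, $df(p)\ne0$, $g(p)>0$, and the restriction of $g$ to $\{f=0\}$ has a non-degenerate local maximum at $p$.
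\item The point $p$ is a \emph{rim peak} of $(f,g)$ if $f(p)=g(p)=0$, the differentials $df$ and $dg$ are independent at $p$, the restriction of $\log|z|$ to the curve $\{f=g=0\}$ has a non-degenerate local maximum at $p$, and
$$d\log|z|=\lambda\,df-\mu\,dg\quad\text{at $p$, with }\mu>0.$$
\end{enumerate}
\end{definition}

Thus a rim peak is a local maximum of $|z|$ on $\{f=0,\ g\ge0\}$ which lies on the boundary of this set. A point of any of these types is a non-degenerate solution of a square polynomial system, subject to strict inequalities on derivatives of order at most two. Such points are therefore finite in number. They are also \emph{stable}: by the implicit function theorem, they persist under $C^2$-small perturbations of the functions involved. All types are preserved when we rescale the variables, or the polynomials, by positive constants. Summits and rim peaks are also unchanged when $f$ is multiplied by a monomial.

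Let $(f_t,g_t)_{t>0}$ be a family of pairs of Laurent polynomials with exponents in a fixed finite set. For $\omega\in\R^n$, put $t^\omega w=(t^{\omega_1}w_1,\dots,t^{\omega_n}w_n)$. We say that $(f^\omega,g^\omega)$ is a \emph{limit in the direction $\omega$} if, for some real numbers $\alpha$ and $\beta$,
$$t^{-\alpha}f_t(t^\omega w)\longrightarrow f^\omega(w),\qquad t^{-\beta}g_t(t^\omega w)\longrightarrow g^\omega(w)\qquad(t\to0).$$
Limits of a family of single polynomials are defined in the same way. The next lemma is the usual rescaling argument of Viro's method, which is applied to solutions of polynomial systems in \cite{St} and \cite[Theorem 2.4]{BS}.

\begin{lemma}\label{lem:viro}
Fix one of the types in Definition \ref{def:types}, and consider limits of a family in finitely many distinct directions. For $t>0$ small enough, and in each orthant, the member of the family has at least as many points of this type as all these limits together.
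\end{lemma}

\begin{proof}
Choose a compact set $Z\subset(\R^*)^n$ whose interior contains the points of the given type of all the limits. By stability, the points of the limit in the direction $\omega$ give the same number of points in $t^\omega Z$, lying in the same orthants. Under the map $w\mapsto(\log|w_i|)_i$, the sets $t^\omega Z$ become the translates of one compact set by the vectors $(\log t)\,\omega$. Hence they are pairwise disjoint for small $t$.
\end{proof}

Let $A\subset\Z^n$ be finite and let $\nu:A\to\R$. A subset $\sigma\subset A$ is a \emph{face} of $\nu$ if some affine function $v\mapsto\alpha-\langle\omega,v\rangle$ equals $\nu$ on $\sigma$ and is strictly less than $\nu$ on $A\setminus\sigma$. In this case $\sum_{v\in\sigma}w^v$ is a limit of $\sum_{v\in A}t^{\nu(v)}w^v$ in the direction $\omega$. Distinct faces have distinct directions.

\begin{definition}
A \emph{pointed triangle} is a triple $(v_0;v_1,v_2)$ of points of $\Z^2$ such that $v_1-v_0$ and $v_2-v_0$ form a basis of $\Z^2$. Its \emph{apex} is $v_0$, and its \emph{cone} is the open cone spanned by $v_1-v_0$ and $v_2-v_0$. Its \emph{quadrant} is the unique open quadrant of $\R^2$ on which $w^{v_1-v_0}$ and $w^{v_2-v_0}$ are both negative. The pointed triangle is \emph{positive} if $w^{v_0}>0$ on its quadrant.
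\end{definition}

\begin{lemma}\label{lem:triangle}
Let $(v_0;v_1,v_2)$ be a pointed triangle with cone $\Sigma$ and quadrant $Q$, and let $h=w^{v_0}+w^{v_1}+w^{v_2}$.
\begin{enumerate}
\item For every $b\in\Sigma\cap\Z^2$, the trinomial $h$ has a $b$-peak in $Q$. This peak is convex if the triangle is positive.
\item If the triangle is positive and $v_0\in\Sigma$, then $h$ has a positive maximum in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $X=-w^{v_1-v_0}$ and $Y=-w^{v_2-v_0}$ define a diffeomorphism from $Q$ onto $\R_{>0}^2$, and $h=w^{v_0}(1-X-Y)$. Write $b=\alpha(v_1-v_0)+\beta(v_2-v_0)$ with $\alpha,\beta>0$. Then $\log|w^b|=\alpha\log X+\beta\log Y$ has negative definite Hessian in $(X,Y)$. At the point $(X,Y)=(\alpha,\beta)/(\alpha+\beta)$ of the line $X+Y=1$, its differential is
$$(\alpha+\beta)(dX+dY)=-(\alpha+\beta)\,w^{-v_0}\,dh.$$
This proves the first statement.

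For the second one, take $b=v_0$. Positivity gives $h=X^\alpha Y^\beta(1-X-Y)$ on $Q$. On the open triangle $\{X>0,\ Y>0,\ X+Y<1\}$, the function $\log h$ has negative definite Hessian and tends to $-\infty$ at the boundary. It thus has a non-degenerate maximum.
\end{proof}

\section{A triangulation with many positive triangles}\label{sec:positive}

Our first building block is a polynomial in two variables which has asymptotically one positive maximum and one convex peak per monomial. We obtain it from a triangulation in which the points of $2\Z^2$ have valence three.

\begin{proposition}\label{prop:G}
There is a constant $c_1$ with the following property. For every $D\ge1$, there is a polynomial $G(y,z)$ of degree at most $D$, divisible by $y^6$, with at least $D^2/2-c_1D$ positive maxima and at least $D^2/2-c_1D$ convex $(0,1)$-peaks.
\end{proposition}

Consider the vectors
$$u_1=(2,-1),\qquad u_2=(3,-2),\qquad u_3=(-5,3).$$
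Their sum is zero, any two of them form a basis of $\Z^2$, and they represent the three non-zero classes modulo $2$. Let $\Sigma$ be the open cone spanned by $u_1$ and $u_1-u_2=(-1,1)$. Since $(1,0)=u_1+(u_1-u_2)$ and $(0,1)=u_1+2(u_1-u_2)$, this cone contains every non-zero vector with non-negative entries. To each $P\in2\Z^2$ we attach four pointed triangles:
\begin{align*}
T_1(P)&=P+(0;\ u_1,\ u_3), & T_2(P)&=P+(-u_1;\ u_2,\ u_3),\\
T_3(P)&=P+(u_2;\ u_1,\ -u_3), & T_4(P)&=P+(u_3;\ -u_2,\ u_3-u_2).
\end{align*}

\begin{lemma}\label{lem:positive}
Each $T_i(P)$ is positive, and its cone contains $\Sigma$. Distinct pairs $(i,P)$ give distinct sets of vertices.
\end{lemma}

\begin{proof}
The four cones are spanned by $(u_1,u_3)$, $(-u_3,-u_2)$, $(u_1-u_2,u_1)$ and $(u_1,-u_2)$ respectively. The relations $u_1=-u_2-u_3$ and $u_1-u_2=2u_1+u_3=-2u_2-u_3$ show that they all contain $\Sigma$.

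The triangle $T_1(P)$ is positive because $w^P$ is a square. For the three others, $v_0+v_1+v_2\in2\Z^2$, so the product $w^{v_0}w^{v_1}w^{v_2}$ is a square. On the quadrant of the triangle, $w^{v_1}$ and $w^{v_2}$ have the same sign, and therefore $w^{v_0}>0$.

Finally, the apexes $P$, $P-u_1$, $P+u_2$, $P+u_3$ lie in different classes modulo $2$, so the apex determines $(i,P)$. The set of vertices determines the apex, because the cones at the three vertices of a triangle are disjoint.
\end{proof}

\begin{lemma}\label{lem:regular}
For every finite set $A\subset\Z^2$, there is a function $\nu:A\to\R$ such that every $T_i(P)$ with vertices in $A$ is a face of $\nu$.
\end{lemma}

\begin{proof}
Equip $\R^2$ with the Euclidean norm for which $\|u_1\|=\|u_2\|=\|u_3\|=1$, so that $\Z^2$ becomes the equilateral lattice. Put $\nu_0(v)=\|v\|^2+1$ for $v\in2\Z^2$, and $\nu_0(v)=\|v\|^2$ for the other lattice points. For $P\in2\Z^2$, the affine function $\|v\|^2-\|v-P\|^2+1$ equals $\nu_0$ on the set
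$$S(P)=\{P,\ P\pm u_1,\ P\pm u_2,\ P\pm u_3\}$$
and is less than $\nu_0$ at all other lattice points. The triangle $T_4(P)$ is equilateral with side $1$ and has no vertex in $2\Z^2$. Its closed circumscribed disc contains no other lattice point, so it is a face of $\nu_0$.

Define a homomorphism $\chi:2\Z^2\to\R_{>0}$ by $\chi(2ju_1+2ku_2)=3^{-j-k}$, and a function $\psi:\Z^2\to\R$ by
$$\psi(P)=9\chi(P),\quad \psi(P+u_1)=\psi(P+u_2)=5\chi(P),\quad \psi(P+u_3)=18\chi(P)$$
for $P\in2\Z^2$. Writing $P-u_i=(P-2u_i)+u_i$, we obtain the first row of the following table of functions on $S(P)$.
$$\begin{array}{c|rrrrrrr}
v-P&0&u_1&u_2&u_3&-u_1&-u_2&-u_3\\\hline
\psi/\chi(P)&9&5&5&18&15&15&2\\\hline
\ell_1&\mathbf9&\mathbf5&4&\mathbf{18}&13&14&0\\
\ell_2&8&1&\mathbf5&\mathbf{18}&\mathbf{15}&11&-2\\
\ell_3&8&\mathbf5&\mathbf5&14&11&11&\mathbf2
\end{array}$$
Each $\ell_i$ is affine: its value at $0$ is the mean of its values at $\pm u_j$ for each $j$, and also the mean of its values at $u_1,u_2,u_3$. It equals the first row at the vertices of $T_i(P)$, shown in bold, and is smaller at the four other points.

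Take $\nu=\nu_0+\eta\psi$ with $\eta>0$ small. Since $A$ is finite, all the strict inequalities found for $\nu_0$ survive. Hence $T_4(P)$ remains a face, and the table shows that $T_1(P)$, $T_2(P)$ and $T_3(P)$ are faces.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:G}]
Let $A=\{(j,k)\in\Z^2: j\ge6,\ k\ge0,\ j+k\le D\}$. There are $D^2/8-O(D)$ points $P\in2\Z^2$ whose four triangles have all their vertices in $A$. This gives $D^2/2-O(D)$ distinct faces of the function $\nu$ of Lemma \ref{lem:regular}. By Lemma \ref{lem:positive}, each of them is a positive pointed triangle whose cone contains both $(0,1)$ and its own apex. By Lemma \ref{lem:triangle}, its trinomial has a positive maximum and a convex $(0,1)$-peak. Lemma \ref{lem:viro} shows that $G=\sum_{(j,k)\in A}t^{\nu(j,k)}y^jz^k$ has the required properties for small $t$.
\end{proof}

\section{Honeycomb curves and periodic exponents}\label{sec:honeycomb}

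We now turn to pairs $(f,g)$ for which $\{f=0\}$ is a cone over a plane curve. If $g$ oscillates along the rulings of the cone, then it passes from positive to negative values at only every second zero, and the other zeros carry no rim peak. To avoid losing this factor $2$, we make the signs of the coefficients of $g$ depend on the quadrant of the plane. We then send the critical points attached to each zero into a quadrant where this zero has the correct sign.

Consider the three cones and the three quadrants
$$\begin{array}{ll}
\Sigma_0=\{(i,j): i>0,\ j>0\},&Q_0=\{w_1<0,\ w_2<0\},\\
\Sigma_1=\{(i,j): j>0,\ i+j<0\},\qquad&Q_1=\{w_1<0,\ w_2>0\},\\
\Sigma_2=\{(i,j): i>0,\ i+j<0\},&Q_2=\{w_1>0,\ w_2<0\}.
\end{array}$$

\begin{lemma}\label{lem:honeycomb}
Let $m\ge1$ and let $B\subset\Z^2$ be finite. There is a polynomial $C(w_1,w_2)$ of degree $m$ such that, for each $r\in\{0,1,2\}$ and each $b\in B\cap\Sigma_r$, the number of $b$-peaks of $C$ in $Q_r$ is at least $m(m+1)/2$.
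\end{lemma}

\begin{proof}
Take $C=\sum t^{i^2+ij+j^2}w_1^iw_2^j$, where the sum runs over $i,j\ge0$ with $i+j\le m$. The support contains $m(m+1)/2$ triangles $\{v,\ v+(1,0),\ v+(0,1)\}$. They are equilateral with side $1$ for the quadratic form $i^2+ij+j^2$, so they are faces. Taking the first, second or third vertex as the apex gives a pointed triangle with cone $\Sigma_r$ and quadrant $Q_r$, for $r=0,1,2$ respectively. We conclude with Lemmas \ref{lem:triangle} and \ref{lem:viro}, taking $t$ small enough for all $b\in B$.
\end{proof}

From now on the indices of $\Sigma_k$ and $Q_k$ are read modulo $3$. Let $(a_k)$ be the sequence of period $3$ given in the table below, and put $b_k=a_k-a_{k+1}$ and $b_k'=kb_k+a_k$.
$$\begin{array}{c|c|c|c|c|c}
k\bmod3&a_k&b_k&b_k'&w^{a_k}&w^{a_{k+1}}\\\hline
0&(1,3)&(1,2)&(k+1,\ 2k+3)&w_1w_2^3&w_2\\
1&(0,1)&(-3,1)&(-3k,\ k+1)&w_2&w_1^3\\
2&(3,0)&(2,-3)&(2k+3,\ -3k)&w_1^3&w_1w_2^3
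\end{array}$$
We read from the table that, for all $k\ge4$,
\begin{equation}\label{eq:signs}
b_k,\ b_k'\in\Sigma_k,\qquad\text{and}\qquad w^{a_k}>0>w^{a_{k+1}}\ \text{ on }Q_k.
\end{equation}

\begin{proposition}\label{prop:H}
For every $m\ge1$, there are polynomials $\widehat C,H\in\R[x,y,z]$ such that:
\begin{enumerate}
\item $\widehat C$ is homogeneous of degree $m+1$ and divisible by $z$;
\item each monomial of $H$ has total degree between $4$ and $2m+2$, and degree at most $4$ in $(x,y)$;
\item the pair $(\widehat C,H)$ has at least $m^3-m$ summits and at least $m^3-m$ rim peaks.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be given by Lemma \ref{lem:honeycomb} for $B=\{b_k,b_k':4\le k\le2m+1\}$. We use the coordinates $w=(x/z,y/z)$ and $z$ on $(\R^*)^3$, and we set
$$\widehat C=z^{m+1}C(w),\qquad H_t=\sum_{k=4}^{2m+2}t^{k^2}z^kw^{a_k}.$$
The entries of $a_k$ are non-negative with sum at most $4$. Hence $\widehat C$ and $H_t$ are polynomials in $x,y,z$ which satisfy the first two conditions.

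Fix $k$ with $4\le k\le2m+1$. Multiplying $x,y,z$ by $t^{-(2k+1)}$ leaves $w$ unchanged, and the minimum of $j^2-(2k+1)j$ over the integers is attained exactly at $j=k$ and $j=k+1$. So the family $(\widehat C,H_t)$ has the limit $(\widehat C,h_k)$ in the direction $-(2k+1)(1,1,1)$, where
$$h_k=z^kw^{a_k}+z^{k+1}w^{a_{k+1}}.$$
On the orthant $\{w\in Q_k,\ z>0\}$, replace $z$ by the coordinate $\zeta=z/|w^{b_k}|$. By \eqref{eq:signs},
$$h_k=|w^{b_k'}|\,\zeta^k(1-\zeta),\qquad \log z=\log|w^{b_k}|+\log\zeta.$$

If $p'\in Q_k$ is a $b_k'$-peak of $C$, the first formula shows that $(w,\zeta)=(p',k/(k+1))$ is a summit of $(\widehat C,h_k)$.

Now let $p\in Q_k$ be a $b_k$-peak of $C$. Near $(w,\zeta)=(p,1)$, the curve $\{\widehat C=h_k=0\}$ is $\{C=0,\ \zeta=1\}$, and $\log z$ has a non-degenerate local maximum on it at this point. At the same point we have $dh_k=-|w^{b_k'}|\,d\zeta$ and $d\log z=\lambda\,dC+d\zeta$ for some $\lambda$. Hence $(p,1)$ is a rim peak.

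By \eqref{eq:signs} and Lemma \ref{lem:honeycomb}, each of the $2m-2$ limits has at least $m(m+1)/2$ points of each of the two types. Lemma \ref{lem:viro} gives the third condition for $H=H_t$ with $t$ small.
\end{proof}

\begin{example}
For the line $C=1+w_1+w_2$, the $b_k$-peak is $(-\frac13,-\frac23)$, $(-\frac32,\frac12)$ or $(2,-3)$, according as $k\equiv0$, $1$ or $2$ modulo $3$. As $k$ increases, the rim peak of $(C,h_k)$ thus visits in turn the three arcs into which the coordinate axes cut the line.
\end{example}

\section{Doubled surfaces}\label{sec:doubling}

For $f\in\R[x,y,z]$, let $\pk(f)$ be its number of peaks, and let $\ex(f)$ be its total number of positive maxima and negative minima. This section shows how to increase both numbers while roughly doubling the degree. We first merge the two building blocks.

\begin{proposition}\label{prop:pair}
There is a constant $c_2>0$ with the following property. For every $m\ge1$, there are a form $L$ of degree $m+1$ and a polynomial $g_0$ of degree at most $2m+2$ such that:
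\begin{enumerate}
\item the homogeneous part of lowest degree of $g_0$ is $\gamma z^2$, with $\gamma>0$;
\item the pair $(L,g_0)$ has at least $N_m$ summits and at least $N_m$ rim peaks, where $N_m=3m^3-c_2m^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be given by Proposition \ref{prop:G} for $D=2m+2$, and let $\Lambda=\prod_{i=1}^{m+1}(x-iy)$. The planes $x=iy$ are disjoint in $(\R^*)^3$, and $(y,z)$ are coordinates on each of them. On each plane, a positive maximum of $G$ gives a summit of $(\Lambda,G)$, and a convex $(0,1)$-peak of $G$ gives a rim peak. So $(\Lambda,G)$ has at least
$$(m+1)(D^2/2-c_1D)=2m^3-O(m^2)$$
points of each of these two types.

Let $(\widehat C,H)$ be given by Proposition \ref{prop:H}, and put $L=\widehat C+\delta\Lambda$. By stability, we can fix $\delta>0$ so small that $(L,H)$ has at least $m^3-m$ points of each type. Consider the family of pairs
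$$\bigl(L,\ H+t^{-5}G(ty,z)\bigr).$$
Since $y^6$ divides $G$, it has the limit $(L,H)$ in the direction $0$. The degrees of $\widehat C$ and $H$ in $(x,y)$ are at most $m$ and $4$ respectively, so it has the limit $(\delta\Lambda,G)$ in the direction $(-1,-1,0)$. By Lemma \ref{lem:viro}, for a small fixed $t$ this pair has $3m^3-O(m^2)$ points of each type.

All monomials of $H+t^{-5}G(ty,z)$ have degree at least $4$. We obtain $g_0$ by adding $\gamma z^2$, with $\gamma>0$ small enough to preserve these points.
\end{proof}

\begin{lemma}\label{lem:double}
Let $f,g\in\R[x,y,z]$ and $F=f^2-\varepsilon g$. For $\varepsilon>0$ small enough:
\begin{enumerate}
\item each positive maximum or negative minimum of $f$ gives a positive maximum of $F$;
\item each summit of $(f,g)$ gives a negative minimum of $F$;
\item each peak of $f$ at which $g>0$ gives two peaks of $F$;
\item each rim peak of $(f,g)$ gives a peak of $F$.
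\end{enumerate}
All the points so obtained are distinct.
\end{lemma}

\begin{proof}
In the first case the point is a positive maximum of $f^2$, and we use stability.

In the other cases, the point $p$ satisfies $f(p)=0$ and $df(p)\neq0$. Choose local coordinates $(s,\xi)=(s,\xi_1,\xi_2)$ centered at $p$, with $s=f$. Write $\ell=\log|z|$, and substitute $s=\sqrt\varepsilon\,\sigma$. As $\varepsilon\to0$,
$$\varepsilon^{-1}F=\sigma^2-g(\sqrt\varepsilon\,\sigma,\xi)\longrightarrow\Phi:=\sigma^2-g(0,\xi),\qquad \ell(\sqrt\varepsilon\,\sigma,\xi)\longrightarrow\ell(0,\xi),$$
in the $C^2$ sense, for $\sigma$ bounded and $\xi$ near $0$. By stability, it suffices to examine the limit functions.

If $p$ is a summit, then $\Phi$ has a non-degenerate local minimum at the origin, with value $-g(p)<0$.

If $p$ is a peak and $g(p)>0$, then $\{\Phi=0\}$ consists of the two smooth sheets $\sigma=\pm\sqrt{g(0,\xi)}$. On each of them, $\ell(0,\xi)$ has a non-degenerate local maximum at $\xi=0$.

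If $p$ is a rim peak, we may take $\xi_1=g$. Then $\{\Phi=0\}$ is the smooth surface $\xi_1=\sigma^2$, on which the limit of $\ell$ is $\ell(0,\sigma^2,\xi_2)$. We have $d\ell=\lambda\,ds-\mu\,d\xi_1$ at $p$. So this function of $(\sigma,\xi_2)$ is critical at the origin, with Hessian $\operatorname{diag}(-2\mu,\ \partial^2\ell/\partial\xi_2^2)$. Both entries are negative by the definition of a rim peak.

Each point that we have obtained tends to the point $p$ from which it comes as $\varepsilon\to0$, and the two points in the third case have $\sigma$ of opposite signs. The points $p$ in the third and fourth cases differ by the value of $g$. The remaining cases are told apart by the sign of $F$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $m\ge1$, and let $f\in\R[x,y,z]$ have degree at most $m$. There is a polynomial $F$ of degree at most $2m+2$ with at least $\ex(f)$ positive maxima, at least $\pk(f)+N_m$ negative minima, and at least $2\pk(f)+N_m$ peaks.
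\end{proposition}

\begin{proof}
Let $(L,g_0)$ be as in Proposition \ref{prop:pair}. Fix $\eta>0$ so small that $f_1=f+\eta L$ satisfies $\ex(f_1)\ge\ex(f)$ and $\pk(f_1)\ge\pk(f)$. Put $g_t=g_0(tx,ty,tz)$ for $t>0$.

The family $(f_1,g_t)$ has the limit $(\eta L,g_0)$ in the direction $(-1,-1,-1)$, and the limit $(f_1,\gamma z^2)$ in the direction $0$. Every peak of $f_1$ is a summit of $(f_1,\gamma z^2)$. By Lemma \ref{lem:viro}, for small $t$ the pair $(f_1,g_t)$ has at least $\pk(f)+N_m$ summits and at least $N_m$ rim peaks. Moreover $t^{-2}g_t\to\gamma z^2$, so for small $t$ the polynomial $g_t$ is positive at all the peaks of $f_1$. Fix such a $t$ and apply Lemma \ref{lem:double} to $F=f_1^2-\varepsilon g_t$.
\end{proof}

\section{Polynomials and forms with many extrema}\label{sec:many}

The upper bound in Theorem \ref{thm:main} is classical. We include its short proof.

\begin{proposition}\label{prop:upper}
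For all $d\ge1$, we have $E(d)\le\frac12\bigl((d+1)^3+1\bigr)$.
\end{proposition}

\begin{proof}
Let $f$ have degree at most $d$, and choose $N$ of its strict local extrema. Surround them by disjoint closed balls, so that the value at each center is smaller than all values on the boundary sphere, or larger than all of them. Let $2k\in\{d+1,d+2\}$. Add to $f$ a small positive multiple of $(x^2+y^2+z^2)^k$, and then a small generic linear form. By Sard's theorem the result is a Morse function. It tends to $+\infty$ at infinity, and it has a local extremum in each ball.

Let $n_i$ be its number of critical points of index $i$. B\'ezout's theorem gives $\sum n_i\le(d+1)^3$. The Morse inequalities for $\R^3$ give $n_0-n_1\le1$ and $n_0-n_1+n_2-n_3=1$, whence $n_3\le n_2$. Therefore $2N\le2(n_0+n_3)\le1+\sum n_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $c=9+c_2/2$. We construct, by induction on $d\ge1$, a polynomial $f_d$ of degree at most $d$ such that
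\begin{equation}\label{eq:induction}
\ex(f_d)\ge\tfrac12d^3-cd^2\qquad\text{and}\qquad\pk(f_d)\ge\tfrac12d^3-cd^2.
\end{equation}
For $d\le3$ the right-hand side is negative, and we take $f_d=1$. For $d\ge4$, let $m=\lfloor d/2\rfloor-1$. Then $m\ge1$, $2m+2\le d$ and $m\ge(d-3)/2$. Let $f_d$ be obtained from $f_m$ by Proposition \ref{prop:step}. Both $\ex(f_d)$ and $\pk(f_d)$ are at least
\begin{align*}
2\left(\tfrac12m^3-cm^2\right)+3m^3-c_2m^2&=4m^3-(2c+c_2)m^2\\
&\ge\tfrac12(d-3)^3-\tfrac14(2c+c_2)d^2\\
&\ge\tfrac12d^3-\left(\tfrac92+\tfrac c2+\tfrac{c_2}4\right)d^2=\tfrac12d^3-cd^2.
\end{align*}
This proves \eqref{eq:induction}. Together with Proposition \ref{prop:upper}, it gives $E(d)=\frac12d^3+O(d^2)$.

By Proposition \ref{prop:step}, the number of negative minima of $f_d$ is at least
$$\pk(f_m)+N_m\ge\tfrac72m^3-O(m^2)=\tfrac7{16}d^3-O(d^2),$$
and its number of positive maxima is at least $\ex(f_m)\ge\frac1{16}d^3-O(d^2)$.
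\end{proof}

A real symmetric tensor of order $d$ and format $4\times\dots\times4$ corresponds to a quaternary form $\varphi$ of degree $d$. Its locally best approximations by symmetric tensors of rank one correspond to the antipodal pairs of local maxima of $|\varphi|$ on the unit sphere $S^3$. All the extrema that we have constructed are local maxima of $|f_d|$, so we can count these pairs as well.

\begin{corollary}\label{cor:sphere}
Over all real quaternary forms $\varphi$ of degree $d$, the maximal number of antipodal pairs of strict local maxima of $|\varphi|$ on $S^3$ is $\frac12d^3+O(d^2)$.
\end{corollary}

\begin{proof}
Take $\varphi=x_0^d\,f_d(Rx_1/x_0,Rx_2/x_0,Rx_3/x_0)$. On the hemisphere $x_0>0$, in the coordinates $\xi=R(x_1,x_2,x_3)/x_0$, this form equals $f_d(\xi)(1+\|\xi\|^2/R^2)^{-d/2}$. As $R\to\infty$, this converges to $f_d$ in the $C^2$ sense on compact sets. The lower bound follows from \eqref{eq:induction} and stability.

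Conversely, strict local maxima of $|\varphi|$ are strict local extrema of $\varphi$, and each of them yields a nearby local extremum after a small perturbation. We may thus assume that $\varphi$ is generic. For $d\ge3$, it is then a Morse function on $S^3$ with at most $((d-1)^4-1)/(d-2)$ pairs of critical points \cite{CS}. The Morse inequalities $n_0\le n_1+1$ and $n_3\le n_2+1$ show that at most $\frac12d^3+O(d^2)$ of these pairs are extrema.
\end{proof}

The local maxima of $f_d$ found above come from the extrema of $f_m$, and our construction does not turn them into minima. We close with the two problems that this leaves open.

\begin{question}
Can a polynomial of degree $d$ in three variables have $\frac12d^3-o(d^3)$ strict local minima? For fixed $n\ge4$, can a polynomial of degree $d$ in $n$ variables have $\frac12d^n-o(d^n)$ strict local extrema?
\end{question}

\begin{thebibliography}{99}

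\bibitem{B1} F.~Bihan, \emph{Asymptotic behaviour of Betti numbers of real algebraic surfaces}, Comment. Math. Helv. \textbf{78} (2003), 227--244.

\bibitem{B2} F.~Bihan, \emph{Asymptotiques de nombres de Betti d'hypersurfaces projectives r\'eelles}, arXiv:math/0312259.

\bibitem{BS} F.~Bihan and P.-J.~Spaenlehauer, \emph{Sparse polynomial systems with many positive solutions from bipartite simplicial complexes}, arXiv preprint, 2015.

\bibitem{Bru} E.~Brugall\'e, \emph{Real plane algebraic curves with asymptotically maximal number of even ovals}, Duke Math. J. \textbf{131} (2006), 575--587.

\bibitem{CS} D.~Cartwright and B.~Sturmfels, \emph{The number of eigenvalues of a tensor}, Linear Algebra Appl. \textbf{438} (2013), 942--952.

\bibitem{Dem} A.~Demory, \emph{Real critical points of $T$-polynomials that are sums of squared monomials and topology of $T$-hypersurfaces}, arXiv:2601.07751.

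\bibitem{DKMRW} A.~Durfee, N.~Kronenfeld, H.~Munson, J.~Roy and I.~Westby, \emph{Counting critical points of real polynomials in two variables}, Amer. Math. Monthly \textbf{100} (1993), 255--271.

\bibitem{IS} I.~Itenberg and E.~Shustin, \emph{Critical points of real polynomials and topology of real algebraic $T$-surfaces}, Geom. Dedicata \textbf{101} (2003), 61--91.

\bibitem{Sh} E.~Shustin, \emph{Critical points of real polynomials, subdivisions of Newton polyhedra and topology of real algebraic hypersurfaces}, Amer. Math. Soc. Transl. Ser.~2 \textbf{173} (1996), 203--223.

\bibitem{St} B.~Sturmfels, \emph{On the number of real roots of a sparse polynomial system}, Fields Inst. Commun. \textbf{3} (1994), 137--143.

\bibitem{Vir} O.~Viro, \emph{Patchworking real algebraic varieties}, arXiv:math/0611382.

\end{thebibliography}

\end{document}
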